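\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,xcolor,booktabs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\definecolor{darkred}{rgb}{0.7,0,0}
\newcommand{\defn}[1]{{\color{darkred}\emph{#1}}}
\newcommand{\GL}{GL}
\newcommand{\Sp}{Sp}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\spn}{\mathfrak{sp}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mcX}{\mathcal{X}}
\newcommand{\mcY}{\mathcal{Y}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\LR}{\operatorname{LR}}
\newcommand{\Abs}[1]{\lVert #1 \rVert}
\newcommand{\tl}{\widetilde{\lambda}}
\newcommand{\tm}{\widetilde{\mu}}
\newcommand{\tn}{\widetilde{\nu}}
\newcommand{\trho}{\widetilde{\rho}}

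\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{problem}[thm]{Problem}
\numberwithin{equation}{section}

\begin{document}
\title[A square root law for tensor product multiplicities]{A square root law for tensor product multiplicities of classical groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare the tensor product multiplicities of $\Spin_{2N+1}$ and $\Sp_{2N}$ with the Littlewood--Richardson coefficients of the doubled weights.
We prove that the latter are the squares of the former, up to a factor $\exp(O(N \log N))$ for weights of polynomial size and, in one direction, a shift of the weights by $16\rho$.
The proof uses a model for the multiplicities in which the diagram automorphism is a reflection and all constraints are local.
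As a consequence, for all three orthogonal and symplectic series, every exponentially attracting limit shape of a general linear character measure with doubled data has its half as a limit shape.
We also obtain the large deviation principle for Horn's problem in $\so_m$ and $\spn_{2N}$, and for tensor products in every semiclassical regime, with half of the Hermitian exponent.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:introduction}

A representation $W = \bigoplus_{\nu} V_{\nu}^{\oplus M(\nu)}$ of a classical group $G$ defines a random Young diagram, with the probability of $\nu$ proportional to $M(\nu) \dim V_{\nu}$.
The behavior of this diagram when the rank $N$ grows is a basic question of asymptotic representation theory.
Kerov~\cite{Ker86} found the limit shape for the tensor powers of the natural representation.
For a product $V_{\lambda} \otimes V_{\mu}$, the limit shape is given by free convolution when the weights are much larger than $N$, as shown by Biane~\cite{Bia95}, and by its quantized version when they are of order $N$, as shown by Bufetov and Gorin~\cite{BG15}.
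More generally, one can replace the dimension by the value of the character at a positive point $x$ of the torus, which gives the \defn{character measure}
\begin{equation}
\label{eq:character_measure}
\PP^G_x(\nu) = \frac{M(\nu) \, \chi^G_{\nu}(x)}{\chi_W(x)}.
\end{equation}

Nazarov, Postnova, and Scrimshaw~\cite{NPS24} studied the tensor powers of exterior algebras and spinors for all classical series.
They found that the orthogonal and symplectic limit shapes are halves of the general linear one, and they asked for the asymptotics of the character measures.
For $(\GL_n, \GL_k)$ skew Howe duality this was carried out in~\cite{BNNS24}, and the local fluctuations for the symplectic dimension measure were found in~\cite{NNS26}.
These works depend on product or determinant formulas for the multiplicities, which are not available for a general tensor product.

For $\GL_n$ there are nevertheless general results at the exponential scale.
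Belinschi, Guionnet, and Huang~\cite{BGH22} proved a large deviation upper bound for Littlewood--Richardson coefficients, which is sharp at certain shapes.
Narayanan and Sheffield~\cite{NS24} proved the large deviation principle for the semiclassical problem, the spectrum of the sum of two Hermitian matrices.
Their proof uses the hives of Knutson and Tao~\cite{KT99}, and so it is specific to type $A$.

The other series are related to type $A$ by doubling the weights.
We set $\tl = (\lambda_1, \dotsc, \lambda_N, -\lambda_N, \dotsc, -\lambda_1)$ for $\Spin_{2N+1}$, and we insert a zero in the middle for $\Sp_{2N}$.
Belkale and Kumar~\cite{BK10} showed that the cone spanned by the triples with nonzero multiplicity is a section of the general linear cone.
By Jantzen's twining formula~\cite{Jan73}, the multiplicity $c^G(\lambda, \mu; \nu)$ is the trace of an involution on a space of dimension $c^{\GL}(\tl, \tm; \tn)$, as observed by Hong and Shen~\cite{HS15}.
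Hence $c^G \leq c^{\GL}$.
Neither fact determines the size of $c^G$.

In this paper we show that the halving observed in~\cite{NPS24} is a property of the multiplicities themselves.
Our main result, Theorem~\ref{thm:square_root}, is the \defn{square root law}
\begin{equation}
\label{eq:intro_main}
K^{-1} c^G(\lambda, \mu; \nu)^2 \leq c^{\GL}(\tl, \tm; \tn) \leq K \, c^G(\lambda + 16\rho, \mu + 16\rho; \nu + 16\rho)^2
\end{equation}
for $G = \Spin_{2N+1}, \Sp_{2N}$ and all dominant weights with $\lambda + \mu - \nu$ in the root lattice.
Here $\rho$ is the Weyl vector and $\log K = O(N \log (N\Lambda))$, where $\Lambda$ bounds the entries of the weights.
This should be compared with $\log c^{\GL}$, which is typically at least of order $N^2$.
For triples at depth $d$ inside the cone, the shift can be removed at the cost of a factor $e^{O(N^2/d)}$ (Theorem~\ref{thm:deep}).

We give two applications, and both also cover $\Spin_{2N}$.
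For weights of order $N$, every orthogonal or symplectic character measure is bounded by the square root of a general linear one, up to a factor $e^{O(N \log N)}$.
So limit shapes pass to their halves, with no explicit formula needed (Theorem~\ref{thm:limit_shapes}).
For weights much larger than $N$, and for sums of random elements of $\so_m$ and $\spn_{2N}$, we obtain the full large deviation principle (Theorem~\ref{thm:horn}).
To our knowledge, neither~\eqref{eq:intro_main} nor these applications were known.
The results are collected in Table~\ref{table:results}.

\begin{table}
\[
\begin{array}{ccc}
\toprule
\text{weights} & \text{groups} & \text{result}
\\ \midrule
\text{arbitrary} & \Spin_{2N+1},\ \Sp_{2N} & \text{the bounds~\eqref{eq:intro_main}}
\\
\text{of order } N & \text{all three series} & \PP^G_x \leq e^{O(N \log N)} (\PP^{\GL}_x)^{1/2}
\\
\text{much larger than } N & \text{all three series} & \PP^G = e^{o(N^2)} (\PP^{\GL})^{1/2} \text{ on small balls}
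\\ \bottomrule
\end{array}
\]
\caption{The square root law in the different regimes.}
\label{table:results}
\end{table}

One case remains open.
When the weights are of order $N$, the shift by $16\rho$ is macroscopic.
There~\eqref{eq:intro_main} gives the expected bound on $c^G$ from above, but we do not prove the matching bound from below; see Conjecture~\ref{conj:quantum}.

Let us describe the proof.
The diagram automorphism acts on hives in a nonlocal way.
We instead record a crystal element by its shapes for a chain of Levi subgroups that grows from the middle of the Dynkin diagram.
This gives a triangular array with local constraints, on which the automorphism acts as a reflection.
The two halves of an array interact through only $O(N)$ entries.
Gluing halves of symmetric arrays gives the first inequality in~\eqref{eq:intro_main}, and averaging the two halves of an array gives the second.
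Our arrays are a form of Speyer's skeps~\cite{Spe26}, that is, slices of the octahedron recurrence of Henriques and Kamnitzer~\cite{HK06}.
Polyhedral models for the classical types go back to Berenstein and Zelevinsky~\cite{BZ88}.
The use of a multiple of $\rho$ to absorb rounding errors is due to Narayanan~\cite{Nar14} in the setting of hives.

Section~\ref{sec:groups} fixes the notation and compares the characters of the different series.
Section~\ref{sec:combinatorics} recalls what we need about crystals and patterns.
The square root law is proved in Section~\ref{sec:square_root} and applied to limit shapes and large deviations in Section~\ref{sec:limit_shapes}.
Section~\ref{sec:open} contains open problems.

\section{Classical groups and doubled weights}
\label{sec:groups}

\subsection{Weights}

We write weights in the standard coordinates and put $w_{\leq q} = w_1 + \cdots + w_q$.
The irreducible representation of $G$ with highest weight $\lambda$ is $V_{\lambda}$, its character is $\chi^G_{\lambda}$, and $c^G(\lambda, \mu; \nu)$ is the multiplicity of $V_{\nu}$ in $V_{\lambda} \otimes V_{\mu}$.
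It is zero if $\nu$ is not dominant.
For $\GL_n$ we write $s_{\lambda}$ for the character, and we also allow weights with all entries in $\ZZ + \frac{1}{2}$, as weights of $\gl_n$.
The diagram automorphism of $\gl_n$ acts on weights by
\[
\theta(w_1, \dotsc, w_n) = (-w_n, \dotsc, -w_1).
\]
The \defn{double} of a weight $\lambda$ is the $\theta$-fixed weight
\begin{align*}
\tl & = (\lambda_1, \dotsc, \lambda_N, -\lambda_N, \dotsc, -\lambda_1), && n = 2N, && \text{for } G = \Spin_{2N+1}, \\
\tl & = (\lambda_1, \dotsc, \lambda_N, 0, -\lambda_N, \dotsc, -\lambda_1), && n = 2N+1, && \text{for } G = \Sp_{2N}.
\end{align*}
In both cases, the double $\trho$ of the Weyl vector of $G$ is the Weyl vector of $\gl_n$.
The root lattice is $\ZZ^N$ for $\Spin_{2N+1}$, and it consists of the integer vectors with even sum for $\Sp_{2N}$.

\subsection{Characters}

We label the groups $\Spin_{2N+1}$, $\Sp_{2N}$, $\Spin_{2N}$ by $B$, $C$, $D$, and we let $\omega = (\frac{1}{2}, \dotsc, \frac{1}{2})$.
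To a dominant weight $\lambda$ of any of them we attach a dominant weight $\lambda^{\flat}$ of type $B$.
It is $\lambda$ in type $B$, it is $\lambda + \omega$ in type $C$, and it is $(\lambda_1, \dotsc, \lambda_{N-1}, |\lambda_N|)$ in type $D$.
We will use the classical identities
\begin{gather}
\chi^B_{\lambda} = \sum_{\lambda_1 \geq \lambda'_1 \geq \cdots \geq \lambda_N \geq |\lambda'_N|} \chi^D_{\lambda'},
\qquad\qquad
\chi^B_{\lambda + \omega} = \chi^C_{\lambda} \, \chi^B_{\omega},
\label{eq:BCD}
\\
s_{\tl}(x, x^{-1}) \, \chi^B_{\omega}(x) = \chi^B_{\lambda}(x) \bigl( \chi^D_{\lambda + \omega}(x) + \chi^D_{(\lambda + \omega)^-}(x) \bigr),
\label{eq:factorization}
\end{gather}
where the superscript $-$ changes the sign of the last entry.
The first is the branching rule, and the other two follow from the Weyl character formula.
For~\eqref{eq:factorization} one notes that the numerator of $s_{\tl}(x, x^{-1})$ factors as $\pm \det[x_i^{\ell_j} - x_i^{-\ell_j}] \det[x_i^{\ell_j} + x_i^{-\ell_j}]$ with $\ell = \lambda + \rho$; see~\cite{AB19,CK09}.

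Write $f \approx g$ if $f / g = e^{O(N \log N)}$.

\begin{lemma}
\label{lemma:characters}
Fix $A > 1$.
Let $x \in [A^{-1}, A]^N$, and let $\lambda, \lambda'$ be dominant weights of type $B$, $C$, or $D$ with entries $O(N)$ and $\Abs{\lambda - \lambda'}_1 = O(N)$.
Then
\[
\chi^G_{\lambda}(x) \approx \chi^G_{\lambda'}(x),
\qquad\qquad
\chi^G_{\lambda}(x)^2 \approx s_{\widetilde{\lambda^{\flat}}}(x, x^{-1}).
\]
\end{lemma}

\begin{proof}
Let $\kappa$ be the dominant weight in the Weyl orbit of $\lambda' - \lambda$.
By the PRV theorem~\cite{Kum88}, $V_{\lambda'}$ occurs in $V_{\lambda} \otimes V_{\kappa}$, and so $\chi_{\lambda'}(x) \leq \chi_{\lambda}(x) \chi_{\kappa}(x)$.
The module $V_{\kappa}$ occurs in a product of $O(N)$ natural representations and at most one spinor.
Hence $\chi_{\kappa}(x) \leq e^{O(N \log N)}$, which gives the first claim by symmetry.

The sum in~\eqref{eq:BCD} has $e^{O(N \log N)}$ terms, each with $\Abs{\lambda - \lambda'}_1 \leq 2\lambda_1$, and $\chi^B_{\omega}(x) \approx 1$.
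Therefore $\chi^G_{\lambda} \approx \chi^B_{\lambda^{\flat}}$ in all three types, and the second claim follows from~\eqref{eq:factorization}.
\end{proof}

\section{Combinatorics}
\label{sec:combinatorics}

\subsection{Crystals}

Let $B(\mu)$ be the $\gl_n$-crystal with highest weight $\mu$, with the usual functions $\varepsilon_i$ and $\wt$ (see, \textit{e.g.},~\cite{BS17}).
The components of $B(\lambda) \otimes B(\mu)$ with highest weight $\nu$ are indexed by
\[
\LR(\lambda, \mu; \nu) = \{ b \in B(\mu) \mid \wt b = \nu - \lambda, \ \varepsilon_i(b) \leq \lambda_i - \lambda_{i+1} \text{ for all } i \}.
\]
There is a unique bijection $\theta \colon B(\mu) \to B(\theta\mu)$ that takes $i$-arrows to $(n-i)$-arrows.
It maps $\LR(\lambda, \mu; \nu)$ onto $\LR(\theta\lambda, \theta\mu; \theta\nu)$.

Let $G$ be $\Spin_{2N+1}$ or $\Sp_{2N}$.
The diagram automorphism permutes the canonical basis~\cite{Lus93}, so Jantzen's twining formula~\cite{Jan73} takes the form
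\begin{equation}
\label{eq:twining}
\chi^G_{\lambda}(x) = \sum_{w} \#\{ b \in B(\tl) \mid \theta b = b, \ \wt b = \widetilde{w} \} \, x^w.
\end{equation}

\begin{lemma}[{\textit{cf.}~\cite{HS15}}]
\label{lemma:fixed}
The number of $\theta$-fixed elements of $\LR(\tl, \tm; \tn)$ is $c^G(\lambda, \mu; \nu)$.
\end{lemma}

\begin{proof}
By~\eqref{eq:twining}, the fixed elements of $B(\tl) \otimes B(\tm)$ have the generating function $\chi^G_{\lambda} \chi^G_{\mu}$.
Such an element lies in a $\theta$-stable component, that is, one with a fixed highest weight element.
A stable component with highest weight $\tn$ contributes $\chi^G_{\nu}$.
\end{proof}

\subsection{Tableaux and patterns}
\label{sec:patterns}

Let $[p,q]$ be an interval in $\{1, \dotsc, n\}$ with $k = q - p + 1$ letters.
For $b \in B(\mu)$, let $\sh_{p,q}(b)$ be the highest weight of the component of $b$ for the subalgebra $\gl_k$ on these letters.
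For a tableau, this is the shape of the rectification of its part with entries in $[p,q]$.
Let $S_{p,q}(j)$ be the sum of the first $j$ entries of $\sh_{p,q}(b)$.
We allow the empty intervals $[p,p-1]$, with $S_{p,p-1}(0) = 0$.
The following facts are standard; see~\cite{BS17,HK06,KB96}.

\begin{enumerate}
\item[(P1)]
For any complete flag of intervals, the corresponding shapes give a bijection from $B(\mu)$ onto the Gelfand--Tsetlin patterns with top row $\mu$.
This is the multiplicity-free branching rule.

\item[(P2)]
Let $A = \sh_{p,q}$, $B = \sh_{p,q-1}$, $C = \sh_{p+1,q}$, and $D = \sh_{p+1,q-1}$, where $B$ and $C$ have $k$ entries.
Then $B$ and $C$ differ by the Bender--Knuth toggle
\begin{equation}
\label{eq:toggle}
B_j + C_j = \min(A_j, D_{j-1}) + \max(A_{j+1}, D_j),
\qquad
D_0 = +\infty, \quad D_k = -\infty.
\end{equation}

\item[(P3)]
For $p \leq q < n$, the signature rule gives
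\[
\varepsilon_q(b) = \max_{1 \leq j \leq q-p+1} \bigl( S_{p,q+1}(j) + S_{p,q-1}(j-1) - S_{p,q}(j) - S_{p,q}(j-1) \bigr).
\]
\end{enumerate}
By definition we also have $\sh_{p,q}(\theta b) = \theta \sh_{n+1-q,n+1-p}(b)$.

\section{Combinatorial square root law}
\label{sec:square_root}

Throughout this section, $G = \Spin_{2N+1}$ and $n = 2N$, or $G = \Sp_{2N}$ and $n = 2N+1$.
Let $\Lambda \geq 1$ bound the absolute values of the entries of the three weights under consideration, and put
\[
K = (7n\Lambda)^{3n}.
\]

\begin{thm}
\label{thm:square_root}
Let $\lambda, \mu, \nu$ be dominant weights of $G$ such that $\lambda + \mu - \nu$ is in the root lattice.
Then
\[
K^{-1} c^G(\lambda, \mu; \nu)^2 \leq c^{\GL}(\tl, \tm; \tn) \leq K \, c^G(\lambda + 16\rho, \mu + 16\rho; \nu + 16\rho)^2.
\]
\end{thm}

We construct the model in Section~\ref{sec:arrays} and prove the two inequalities in Sections~\ref{sec:gluing} and~\ref{sec:averaging}.

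\subsection{A symmetric model for the multiplicities}
\label{sec:arrays}

Call a level $0 \leq k \leq n$ \defn{central} if $k \equiv n \pmod 2$.
For central $k$, let $I_k = [p,q]$ be the interval with $k$ letters and $p + q = n + 1$.
For the other $k$, let $I_k^-$ and $I_k^+$ be obtained from $I_{k+1}$ by deleting its last and its first letter, respectively.
We consider families of real numbers
\[
g_k(j) \quad (k \text{ central}),
\qquad\qquad
u_k(j), \ v_k(j) \quad (k \text{ not central}),
\qquad\qquad
0 \leq j \leq k,
\]
which we attach to the intervals $I_k$, $I_k^-$, $I_k^+$, respectively.

Let $\lambda, \mu, \nu \in \RR^n$ each have sum zero.
The \defn{boundary conditions} for this triple are that $g_n(j) = \mu_{\leq j}$ and that an entry attached to $[p,q]$ equals
\[
\lambda_{\leq q} + \nu_{\leq p-1} \quad \text{for } j = 0,
\qquad\qquad
\nu_{\leq q} + \lambda_{\leq p-1} \quad \text{for } j = k.
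\]
The remaining entries are \defn{interior}.
An \defn{array} for $(\lambda, \mu; \nu)$ is a family with these boundary conditions that satisfies
\begin{equation}
\label{eq:E}
u_k(j) + v_k(j) = \max\bigl( g_{k+1}(j+1) + g_{k-1}(j-1), \ g_{k+1}(j) + g_{k-1}(j) \bigr)
\end{equation}
for noncentral $k$ and $1 \leq j \leq k-1$, together with the inequalities
\begin{subequations}
\label{eq:inequalities}
\begin{align}
u_k(j) + v_k(j-1) & \leq g_{k+1}(j) + g_{k-1}(j-1), \label{eq:I1} \\
v_k(j) + u_k(j-1) & \leq g_{k+1}(j) + g_{k-1}(j-1), \label{eq:I2} \\
v_{k+1}(j) + u_{k-1}(j-1) & \leq g_k(j) + g_k(j-1), \label{eq:R1} \\
u_{k+1}(j) + v_{k-1}(j-1) & \leq g_k(j) + g_k(j-1), \label{eq:R2} \\
g_2(1) & \leq g_0(0). \label{eq:M}
\end{align}
\end{subequations}
Here $1 \leq j \leq k$, the level $k$ is noncentral in~\eqref{eq:I1}--\eqref{eq:I2} and central with $k \leq n-2$ in~\eqref{eq:R1}--\eqref{eq:R2}, and~\eqref{eq:M} is imposed only for even $n$.
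An array is \defn{integral} if the $j$-th entry attached to $[p,q]$ always lies in $\lambda_{\leq q} + \nu_{\leq p-1} + j\mu_1 + \ZZ$.

The \defn{reflection} $\theta$ replaces $g_k(j)$, $u_k(j)$, $v_k(j)$ by $g_k(k-j)$, $v_k(k-j)$, $u_k(k-j)$, respectively.
It takes arrays for $(\lambda, \mu; \nu)$ to arrays for $(\theta\lambda, \theta\mu; \theta\nu)$.
When the three vectors are weights with $\lambda + \mu - \nu \in \ZZ^n$, it also preserves the cosets in the definition of integrality.

\begin{prop}
\label{prop:arrays}
Let $\lambda, \mu, \nu$ be weights of $\gl_n$ with sum zero such that $\lambda, \mu$ are dominant and $\lambda + \mu - \nu \in \ZZ^n$.
Assigning to $b$ the entries
\begin{equation}
\label{eq:entries}
S_{p,q}(j) + \lambda_{\leq q} + \nu_{\leq p-1}
\end{equation}
is a bijection from $\LR(\lambda, \mu; \nu)$ onto the integral arrays for $(\lambda, \mu; \nu)$, and it commutes with $\theta$.
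\end{prop}

\begin{proof}
The intervals $I_k$ and $I_k^-$ form a flag.
By (P1), the entries $g$ and $u$ encode a Gelfand--Tsetlin pattern that determines $b$.
The boundary conditions at $j = k$ say that $\wt b = \nu - \lambda$.
The last formula of Section~\ref{sec:patterns} then shows that the map commutes with $\theta$.

Fix a noncentral $k$, and let $A, B, C, D$ be the shapes for $I_{k+1}, I_k^-, I_k^+, I_{k-1}$.
For arbitrary real sequences,~\eqref{eq:toggle} is equivalent by summation to
\begin{equation}
\label{eq:summed}
B_{\leq j} + C_{\leq j} = A_{\leq j} + D_{\leq j-1} + \max(A_{j+1}, D_j), \qquad 1 \leq j \leq k.
\end{equation}
The terms with $\lambda$ and $\nu$ in~\eqref{eq:entries} cancel in~\eqref{eq:E},~\eqref{eq:I1}, and~\eqref{eq:I2}.
So~\eqref{eq:summed} is~\eqref{eq:E} for $j < k$, and it follows from the boundary conditions for $j = k$.
Given~\eqref{eq:summed}, the inequality~\eqref{eq:I2} says $B_j \geq \max(A_{j+1}, D_j)$.
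Likewise~\eqref{eq:I1} says $C_j \geq \max(A_{j+1}, D_j)$, which by~\eqref{eq:toggle} is $B_j \leq \min(A_j, D_{j-1})$.
These are exactly the interlacing conditions.
Thus the integral families satisfying the boundary conditions,~\eqref{eq:E},~\eqref{eq:I1}, and~\eqref{eq:I2} correspond to the $b \in B(\mu)$ of weight $\nu - \lambda$.

Now let $I_k = [p,q]$, so that $I_{k+1}^+ = [p,q+1]$ and $I_{k-1}^- = [p,q-1]$.
By (P3), the inequalities~\eqref{eq:R1} at level $k$ say $\varepsilon_q(b) \leq \lambda_q - \lambda_{q+1}$.
Applying $\theta$, we see that~\eqref{eq:R2} is the same condition for the index $p - 1$.
This covers all indices except $N$ when $n = 2N$.
There $\varepsilon_N(b) = S_{N,N+1}(1) - (\nu_N - \lambda_N)$, and the condition becomes~\eqref{eq:M}.
\end{proof}

\begin{ex}
Take $G = \Sp_2$ and $\lambda = \mu = \nu = (2)$, so that all three doubles are $(2,0,-2)$.
The interior entries are $u = u_2(1)$ and $v = v_2(1)$, and the relations reduce to $u + v = 6$ and $u, v \leq 4$.
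There are three integral arrays, and only $u = v = 3$ is fixed by $\theta$.
So $c^{\GL} = 3$ and $c^G = 1$.
\end{ex}

We will use three features of the model.
The first is locality.
Define the \defn{position} of the $j$-th entry at level $k$ to be $2j - k$.
The reflection changes the sign of the position, and each relation involves at most three consecutive positions.

The second is convexity.
Call a family a \defn{relaxed array} if it satisfies the definition of an array with ``$\geq$'' in~\eqref{eq:E}.
The relaxed arrays, taken together with their triples, form a convex cone.
Since $u$ and $v$ occur only on the left of~\eqref{eq:inequalities}, lowering the interior entries $v$ turns a relaxed array into an array.

The third is the existence of an array with slack.
Let $z^0$ be the family with entries
\[
j(k-j) + q(n-q) + (p-1)(n-p+1).
\]
A direct substitution shows that $z^0$ is a $\theta$-fixed integral array for $(2\trho, 2\trho; 2\trho)$.
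Moreover, the two terms of the maximum in~\eqref{eq:E} are equal, and in each of~\eqref{eq:inequalities} the right side exceeds the left by exactly $1$.

\begin{lemma}
\label{lemma:slack}
Let $z = (g, u, v)$ be a relaxed array.
Let $z' = (g', u', v')$ satisfy~\eqref{eq:E} and the boundary conditions for some triple $(\lambda, \mu; \nu)$.
Suppose that, entrywise,
\[
|g' - g| \leq 1, \qquad u' \leq u + 3, \qquad v' \leq v + 3.
\]
Then $z' + 8z^0$ is an array for $(\lambda + 16\trho, \mu + 16\trho; \nu + 16\trho)$.
\end{lemma}

\begin{proof}
The family $z'$ violates each inequality by at most $8$, and adding $8z^0$ preserves~\eqref{eq:E}.
\end{proof}

\subsection{Gluing two halves}
\label{sec:gluing}

We divide an array into its \defn{left half}, its \defn{seam}, and its \defn{right half}, which consist of the entries at positions $\leq -2$, in $\{-1, 0, 1\}$, and $\geq 2$, respectively.
No relation involves both halves.
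Hence, for a fixed triple, the integral arrays with a given seam form the product of a set of left halves and a set of right halves.
A seam has at most $3n$ entries.
By~\eqref{eq:entries}, each lies in a fixed coset of $\ZZ$ and has absolute value at most $3n\Lambda$.
So there are at most $K$ seams.

\begin{proof}[Proof of the first inequality in Theorem~\ref{thm:square_root}]
Let $m_{\xi}$ be the number of $\theta$-fixed integral arrays for $(\tl, \tm; \tn)$ with seam $\xi$.
By Lemma~\ref{lemma:fixed} and Proposition~\ref{prop:arrays}, $\sum_{\xi} m_{\xi} = c^G(\lambda, \mu; \nu)$.
A fixed array is determined by its seam and either of its halves.
Joining the left half of one such array to the right half of another gives $m_{\xi}^2$ different integral arrays with seam $\xi$.
By the Cauchy--Schwarz inequality,
\[
c^{\GL}(\tl, \tm; \tn) \geq \sum_{\xi} m_{\xi}^2 \geq K^{-1} c^G(\lambda, \mu; \nu)^2. \qedhere
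\]
\end{proof}

\begin{remark}
A factor of the size $\Lambda^{cN}$ cannot be avoided.
Under dilation of an interior triple of $\Spin_{2N+1}$, the multiplicities $c^G$ and $c^{\GL}$ grow with degrees $N^2 - N$ and $(2N-1)(N-1)$.
So $(c^G)^2 / c^{\GL}$ grows with degree $N - 1$.
\end{remark}

\subsection{Averaging two halves}
\label{sec:averaging}

For the applications we allow the third weight to be asymmetric.
Let $\lambda, \mu$ be dominant weights of $G$, and let $\kappa$ be a weight of $\gl_n$ with sum zero.
A \defn{symmetrization} of $\kappa$ is a weight $\nu$ of $G$ such that $\lambda + \mu - \nu$ is in the root lattice and
\[
\bigl| \tn_{\leq q} - \tfrac{1}{2}(\kappa + \theta\kappa)_{\leq q} \bigr| \leq 1 \qquad \text{for all } q.
\]
One always exists, as we can round the first $N$ partial sums to the required cosets of $\ZZ$ or $2\ZZ$.
The second inequality in Theorem~\ref{thm:square_root} is the case $\kappa = \tn$ of the following.

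\begin{prop}
\label{prop:averaging}
Let $\nu$ be a symmetrization of $\kappa$, and let $K$ be computed from $\lambda, \mu, \kappa$.
Then
\[
c^{\GL}(\tl, \tm; \kappa) \leq K \, c^G(\lambda + 16\rho, \mu + 16\rho; \nu + 16\rho)^2.
\]
\end{prop}

\begin{proof}
We can assume that $c = c^{\GL}(\tl, \tm; \kappa)$ is positive.
Choose a seam shared by at least $c/K$ integral arrays for $(\tl, \tm; \kappa)$, and let $z$ range over the integral arrays with this seam.
Let $\pi(z) \in \RR^r$ be the vector of interior entries $g$ and $u$ in the left half of $z$.
By~\eqref{eq:E}, $\pi(z)$ determines the left half of $z$, and $\pi(\theta z)$ determines its right half.
Let $\mcX$ and $\mcY$ be the sets of values of $\pi(z)$ and $\pi(\theta z)$.
Each lies in a coset of $\ZZ^r$.
Every pair in $\mcX \times \mcY$ comes from exactly one $z$, and so $|\mcX| |\mcY| \geq c/K$.

Let $Q = [0,1)^r$.
By the Brunn--Minkowski inequality,
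\[
\vol\bigl( \tfrac{1}{2}(\mcX + \mcY) + Q \bigr) \geq \sqrt{\vol(\mcX + Q) \vol(\mcY + Q)} = \sqrt{|\mcX| |\mcY|} \geq \sqrt{c/K}.
\]
Round each point of this set down to the coset of $\ZZ^r$ required by integrality for $(\tl, \tm; \tn)$.
This produces at least $\sqrt{c/K}$ different vectors $y$.
For each of them there is a $z$ such that $\overline{z} = \frac{1}{2}(z + \theta z)$ satisfies $\Abs{y - \pi(\overline{z})}_{\infty} \leq 1$.
The family $\overline{z} = (\overline{g}, \overline{u}, \overline{v})$ is a $\theta$-fixed relaxed array for $\bigl( \tl, \tm; \frac{1}{2}(\kappa + \theta\kappa) \bigr)$.

We now build a $\theta$-fixed integral family $z' = (g', u', v')$ close to $\overline{z}$.
Its boundary entries are those for $(\tl, \tm; \tn)$, and they differ from those of $\overline{z}$ by at most $1$.
We put $\pi(z') = y$.
The interior entries $g'$ at positions $-1$ and $0$, and $u'$ at position $-1$, are integral roundings of those of $\overline{z}$ with error at most $1$.
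For odd $n$, we give all entries $g'$ at position $-1$ the parity of $\mu_{\leq N}$.
This is consistent with the two boundary entries there, which are $\mu_{\leq N}$ and $\lambda_{\leq N} + \nu_{\leq N}$, by the root lattice condition.
Symmetry now determines all of $g'$.

The interior entries $v'$ at negative positions are defined by~\eqref{eq:E}.
For odd $n$, the interior entries $u' = v'$ at position $0$ are also defined by~\eqref{eq:E}, and they are integers by the choice of parity.
The entries at positive positions are defined by symmetry.
Thus $z'$ satisfies~\eqref{eq:E} everywhere.

The maximum in~\eqref{eq:E} changes by at most $2$ in passing from $\overline{g}$ to $g'$, and for $\overline{g}$ it is at most $\overline{u} + \overline{v}$.
Hence $v' \leq \overline{v} + 3$ at negative positions.
At position $0$ we have $\overline{u} = \overline{v}$, so $u' = v' \leq \overline{u} + 1$.
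By Lemma~\ref{lemma:slack}, $z' + 8z^0$ is a $\theta$-fixed integral array for the doubles of $(\lambda + 16\rho, \mu + 16\rho; \nu + 16\rho)$.
Different $y$ give different arrays, and the claim follows from Lemma~\ref{lemma:fixed} and Proposition~\ref{prop:arrays}.
\end{proof}

\subsection{Weights deep in the cone}

We say that $(\lambda, \mu; \nu)$ has \defn{depth} at least $d$ if
\[
(\tl - 2d\trho, \ \tm - 2d\trho; \ \tn - 2d\trho)
\]
lies in the convex cone spanned by the triples of weights with sum zero and nonzero Littlewood--Richardson coefficient.
For such triples the law holds without the shift.

\begin{thm}
\label{thm:deep}
In the setting of Theorem~\ref{thm:square_root}, suppose that $(\lambda, \mu; \nu)$ has depth at least $d \geq 32$.
Then
\[
K^{-1} c^G(\lambda, \mu; \nu)^2 \leq c^{\GL}(\tl, \tm; \tn) \leq K e^{24n^2/d} \, c^G(\lambda, \mu; \nu)^2.
\]
\end{thm}

\begin{proof}
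Let $P_t$ be the set of vectors of interior entries $g$ and $u$ of the real arrays for $(\tl + t\trho, \tm + t\trho; \tn + t\trho)$.
It lies in a space of dimension $e = \binom{n-1}{2}$.
For $t \in 2\ZZ$, let $c_t$ be the number of integral arrays for this triple.
Changing these coordinates by at most $1$ changes $v$ by at most $3$.
We apply Lemma~\ref{lemma:slack} once after adding a unit cube to each integral array, and once after rounding each real array down.
This gives
\[
c_0 \leq \vol P_{16},
\qquad\qquad
\vol P_{-32} \leq c_{-16}.
\]
The set $P_{-2d}$ is nonempty by the depth assumption and the convexity of relaxed arrays.
For $s = 24/(d+8) \leq 3/5$, the same convexity gives $(1-s) P_{16} + s P_{-2d} \subseteq P_{-32}$.
Therefore
\[
c_0 \leq (1-s)^{-e} c_{-16} \leq e^{24n^2/d} c_{-16}.
\]
It remains to apply Theorem~\ref{thm:square_root} to $(\lambda - 16\rho, \mu - 16\rho; \nu - 16\rho)$.
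\end{proof}

In particular, $\log c^{\GL} = 2 \log c^G + o(N^2)$ for every sequence of triples with $d \to \infty$ and $\log \Lambda = o(N)$.

\section{Limit shapes of Young diagrams and large deviations}
\label{sec:limit_shapes}

From now on $G$ is any of $\Spin_{2N+1}$, $\Sp_{2N}$, $\Spin_{2N}$.
The \defn{profile} of a vector $a \in \RR^m$ is the step function on $[0,1]$ that equals $a_i$ on $\bigl( \frac{i-1}{m}, \frac{i}{m} \bigr]$.
In type $D$ we first replace the last entry by its absolute value.
Profiles are compared in $L^1$.
For bounded profiles of $\nu/N$, this convergence is equivalent to uniform convergence of the rotated diagrams.
The double of a function $\gamma$ is
\[
\widetilde{\gamma}(t) = \gamma(2t) \quad \text{for } t \leq \tfrac{1}{2},
\qquad\qquad
\widetilde{\gamma}(t) = -\gamma(2 - 2t) \quad \text{for } t > \tfrac{1}{2},
\]
and we call $\gamma$ the \defn{half} of $\widetilde{\gamma}$.

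\subsection{Character measures}

Fix $m \geq 2$ and $A > 1$.
Let $\lambda^{(1)}, \dotsc, \lambda^{(m)}$ be dominant weights of $G$ with entries at most $AN$, and let $x \in [A^{-1}, A]^N$.
Let $\PP^G_x$ be the measure~\eqref{eq:character_measure} for $W = V_{\lambda^{(1)}} \otimes \cdots \otimes V_{\lambda^{(m)}}$.
Let $\PP^{\GL}_x$ be the character measure at $(x, x^{-1})$ for the product of the $\gl_{2N}$-modules whose highest weights are the doubles of the $(\lambda^{(i)})^{\flat}$.

\begin{thm}
\label{thm:limit_shapes}
There is a constant $C = C(m, A)$ such that for $N \geq 2$ and every $\nu$ we have
\begin{equation}
\label{eq:domination}
\PP^G_x(\nu)^2 \leq e^{CN \log N} \, \PP^{\GL}_x(\widetilde{\nu'})
\end{equation}
for some dominant weight $\nu'$ of type $B$ with $\Abs{\nu' - \nu^{\flat}}_1 \leq CN$.
In type $B$ one can take $\nu' = \nu$.

Suppose further that, as $N \to \infty$, the general linear diagrams have a limit shape $\Gamma$ at speed $N^2$.
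That is, for each $\delta > 0$ there is a $c > 0$ such that, for large $N$, the profile of $\kappa/N$ is within $\delta$ of $\Gamma$ with $\PP^{\GL}_x$-probability at least $1 - e^{-cN^2}$.
Then the half of $\Gamma$ is a limit shape for $\PP^G_x$ at speed $N^2$.
\end{thm}

\begin{proof}
Write $M^G(\nu)$ for the multiplicity in $W$, and $M^B$ and $M^{\GL}$ for the multiplicities in the products formed from the $(\lambda^{(i)})^{\flat}$ and from their doubles.
The number $M^B(\nu')$ is a sum of products of $m - 1$ coefficients $c^B$, taken over $e^{O(N \log N)}$ choices of intermediate weights.
By the Cauchy--Schwarz inequality and the first inequality of Theorem~\ref{thm:square_root},
\[
M^B(\nu')^2 \leq e^{O(N \log N)} M^{\GL}(\widetilde{\nu'}).
\]

In type $C$, the second identity in~\eqref{eq:BCD} gives
\[
\prod_{i} \chi^B_{\lambda^{(i)} + \omega} = \sum_{\nu} M^C(\nu) \, \chi^B_{\nu + \omega} \, (\chi^B_{\omega})^{m-1},
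\]
and so $M^C(\nu) \leq M^B(\nu + m\omega)$.
In type $D$, the branching rule embeds $W$ into the type $B$ product.
Hence $M^D(\nu) \leq \sum_{\nu'} M^B(\nu')$, where the sum is over the $e^{O(N \log N)}$ weights $\nu'$ that occur in that product and interlace $\nu$.
These satisfy $\Abs{\nu' - \nu^{\flat}}_1 \leq \nu'_1 = O(N)$.

Thus in all types $M^G(\nu)^2 \leq e^{O(N \log N)} M^{\GL}(\widetilde{\nu'})$ for a suitable $\nu'$.
Lemma~\ref{lemma:characters} compares the characters in~\eqref{eq:character_measure} and yields~\eqref{eq:domination}.

The measure $\PP^{\GL}_x$ is $\theta$-invariant, so $\Gamma$ is the double of a function $\gamma$.
The profiles of $\nu/N$ and $\nu'/N$ are at distance $O(1/N)$, and only $e^{O(N \log N)}$ weights $\nu$ occur.
By~\eqref{eq:domination}, the $\PP^G_x$-probability of being farther than $2\delta$ from $\gamma$ is at most $e^{-cN^2/2 + O(N \log N)}$.
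\end{proof}

\begin{remark}
Inequality~\eqref{eq:domination} transfers any large deviation upper bound, such as that of~\cite[Thm.~1.7]{BGH22}, to the orthogonal and symplectic groups.
For $m = 2$, the concentration of the general linear character measures is the subject of~\cite[Sec.~6]{BGH22}, for limiting distributions of the parameters whose support has no one-point components.
\end{remark}

\subsection{Horn's problem and the semiclassical regime}

We first recall the Hermitian result.
Let $\alpha, \beta$ be bounded functions on $[0,1]$ with mean zero such that $\alpha(t) + \epsilon t$ and $\beta(t) + \epsilon t$ are decreasing for some $\epsilon > 0$.
Let $X, Y$ be independent unitarily invariant $n \times n$ Hermitian matrices whose eigenvalues are the averages of $\alpha$ and $\beta$ over the intervals $\bigl( \frac{i-1}{n}, \frac{i}{n} \bigr]$.
Narayanan and Sheffield~\cite{NS24} proved that the profile of the spectrum of $X + Y$ satisfies a large deviation principle with speed $n^2/2$.
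Its rate function $I_{\alpha,\beta}$ is given by a variational problem for hives.
They use uniform convergence of primitives, which agrees with $L^1$ convergence on the compact set of nonincreasing functions with a given bound.

By Lidskii's inequality, changing the spectra of $X$ and $Y$ while keeping their eigenvectors moves the profile of $X + Y$ by at most the sum of the $L^1$ distances between the old and new profiles.
So by~\cite[Thm.~4.2.16]{DZ98} the principle extends to all bounded nonincreasing $\alpha, \beta$ with mean zero, and to all uniformly bounded spectra whose profiles converge to them.
We keep the notation $I_{\alpha,\beta}$ for the rate function.

For $X$ in the compact Lie algebra of $G$, by its \defn{spectrum} we mean the $N$ largest eigenvalues of the Hermitian matrix $\sqrt{-1} X$ in the natural representation.
We write $\PP^G_{\lambda,\mu}$ for the measure~\eqref{eq:character_measure} with $W = V_{\lambda} \otimes V_{\mu}$ and $x = 1$.

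\begin{thm}
\label{thm:horn}
Let $\alpha, \beta$ be bounded, nonnegative, nonincreasing functions on $[0,1]$.
In each of the three series, both of the following random functions satisfy the large deviation principle with speed $N^2$ and rate function $\gamma \mapsto I_{\widetilde{\alpha},\widetilde{\beta}}(\widetilde{\gamma})$.
\begin{enumerate}
\item The profile of the spectrum of $X + Y$, where $X, Y$ are independent and uniformly distributed on adjoint orbits of the compact form of $G$, and the profiles of their spectra are uniformly bounded and converge to $\alpha, \beta$.
\item The profile of $\nu/t_N$ under $\PP^G_{\lambda,\mu}$, where $t_N/N \to \infty$, and the profiles of $\lambda/t_N$, $\mu/t_N$ are uniformly bounded and converge to $\alpha, \beta$.
\end{enumerate}
\end{thm}

Since $n^2/2 \sim 2N^2$, the exponent is half of the Hermitian one.

\begin{proof}
Call two sequences of random profiles \emph{equivalent} if they can be coupled so that their distance is bounded by a deterministic $o(1)$.
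Equivalent sequences obey the same large deviation principle.
Within one series, all models of the form (1) are equivalent by Lidskii's inequality.

Next, let $F_{\zeta}$ be the Fourier transform of the invariant probability measure on the orbit of $\zeta$.
By Kirillov's formula, $\chi_{\lambda} / \dim V_{\lambda} = F_{\lambda+\rho} / F_{\rho}$ in exponential coordinates.
Hence (\textit{cf.}~\cite{CMZ20})
\[
F_{\lambda+\rho} F_{\mu+\rho} = \sum_{\nu} \PP^G_{\lambda,\mu}(\nu) \, F_{\nu+\rho} F_{\rho}.
\]
So the sum of independent uniform elements of the orbits of $\lambda + \rho$ and $\mu + \rho$ has the law of $Z + R$.
Here $Z$ lies on the orbit of $\nu + \rho$ with $\nu$ distributed by $\PP^G_{\lambda,\mu}$, and $R$ lies on the orbit of $\rho$.
As $\Abs{R} = O(N) = o(t_N)$, the models (1) and (2) are equivalent.
The same argument applies to $\gl_n$.

Now take $X, Y \in \so_{2N+1}$ as in (1), and let $X', Y' \in \so_{2N}$ be their corners.
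Conditionally on their orbits, $X'$ and $Y'$ are independent and uniform.
The spectra of $X'$, $Y'$, $X' + Y'$ interlace those of $X$, $Y$, $X + Y$, so the corresponding profiles are at distance $O(1/N)$.
By Lidskii's inequality again, type $D$ is equivalent to type $B$.

It therefore suffices to treat one model of the form (2) in each of types $B$ and $C$.
We take $t_N = N^2$.
After adding $2\lceil \sqrt{N} \rceil \rho$ to $\lambda$ and $\mu$, which does not change the limit profiles, we can assume that $\lambda - \sqrt{N}\rho$ and $\mu - \sqrt{N}\rho$ are dominant.
Put
\[
\PP = \PP^G_{\lambda,\mu},
\qquad\qquad
\PP^+ = \PP^G_{\lambda+16\rho,\mu+16\rho},
\qquad\qquad
\widetilde{\PP} = \PP^{\GL}_{\tl,\tm}.
\]
The first two give equivalent models.
The third is equivalent to the Hermitian model with profiles $\widetilde{\alpha}, \widetilde{\beta}$.

All weights have entries $O(N^2)$.
So $K = e^{O(N \log N)}$, and each measure is supported on $e^{O(N \log N)}$ points.
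Apart from $O(N)$ factors, the Weyl dimension formula for $\tn$ contains each factor of the formula for $\nu$ twice, and so $\dim V_{\tn} \approx (\dim V_{\nu})^2$.
Theorem~\ref{thm:square_root} gives
\begin{equation}
\label{eq:upper}
\PP(\nu)^2 \leq e^{O(N \log N)} \, \widetilde{\PP}(\tn).
\end{equation}

Conversely, let $\widetilde{\PP}(\kappa) > 0$, and let $\nu$ be a symmetrization of $\kappa$.
The entries of $\tn$ differ from those of $\frac{1}{2}(\kappa + \theta\kappa)$ by at most $2$.
Applying the inequality of arithmetic and geometric means to each factor of the Weyl formula, we get
\[
\dim V_{\kappa} = \sqrt{\dim V_{\kappa} \dim V_{\theta\kappa}} \leq \dim V_{\tn + 16\trho}.
\]
The same formula gives $\dim V_{\lambda+16\rho} \leq (1 + 16/\sqrt{N})^{N^2} \dim V_{\lambda}$, and likewise for $\mu$.
Proposition~\ref{prop:averaging} now yields
\begin{equation}
\label{eq:lower}
\widetilde{\PP}(\kappa) \leq e^{O(N^{3/2})} \, \PP^+(\nu + 16\rho)^2.
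\end{equation}

Fix $\gamma$ and $\delta > 0$.
Let $U_{\delta}$ and $\widetilde{U}_{\delta}$ be the sets of weights whose rescaled profiles are within $\delta$ of $\gamma$ and $\widetilde{\gamma}$, respectively.
For large $N$, if $\nu \in U_{\delta}$ then $\tn \in \widetilde{U}_{2\delta}$.
Since $\widetilde{\gamma}$ is $\theta$-invariant, $\kappa \in \widetilde{U}_{\delta}$ implies $\nu + 16\rho \in U_{2\delta}$ in~\eqref{eq:lower}.
Hence~\eqref{eq:upper} and~\eqref{eq:lower} give
\[
\PP(U_{\delta})^2 \leq e^{o(N^2)} \, \widetilde{\PP}(\widetilde{U}_{2\delta}),
\qquad\qquad
\widetilde{\PP}(\widetilde{U}_{\delta}) \leq e^{o(N^2)} \, \PP^+(U_{2\delta})^2.
\]
Let $N \to \infty$ and then $\delta \to 0$.
By the Hermitian result, the upper and lower limits of $N^{-2} \log \PP(U_{\delta})$ both tend to $-I_{\widetilde{\alpha},\widetilde{\beta}}(\widetilde{\gamma})$.
The space of profiles is compact, so this is the large deviation principle~\cite[Thm.~4.1.11]{DZ98}.
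\end{proof}

\section{Open Problems}
\label{sec:open}

The shift in Theorem~\ref{thm:square_root} comes from rounding the average of two halves.
General convexity arguments cannot remove it, because Littlewood--Richardson coefficients are not log-concave~\cite{CDW07}.
We still expect it to be unnecessary at the exponential scale.

\begin{conj}
\label{conj:quantum}
Let $\lambda, \mu, \nu$ be dominant weights of $\Spin_{2N+1}$ or $\Sp_{2N}$ with entries $O(N)$.
Then there is a weight $\nu'$ with $\Abs{\nu' - \nu}_1 = o(N^2)$ such that
\[
c^{\GL}(\tl, \tm; \tn) \leq e^{o(N^2)} \, c^G(\lambda, \mu; \nu')^2.
\]
\end{conj}

Our factor $K$ is paid once for each tensor factor, so Theorem~\ref{thm:limit_shapes} does not reach tensor powers whose length is comparable to the rank, such as those of~\cite{NPS24}.

\begin{problem}
Find a square root law for $V_{\lambda}^{\otimes k}$ whose error is $e^{o(N^2)}$ when $k$ grows with $N$ and the weights of the product are of order $N$.
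\end{problem}

Finally, real symmetric matrices do not form a Lie algebra, and our model does not apply to them.

\begin{problem}
Determine whether the spectrum of the sum of two orthogonally invariant real symmetric matrices satisfies a large deviation principle with half of the Hermitian exponent.
\end{problem}

\end{document}
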